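\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ln}{\overline{L}_n}

\begin{document}

\title{Spaces with contravariant and covariant affine connections\\
and a prescribed covariant derivative of the Kronecker tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\itshape
In a space with contravariant and covariant affine connections $\Gamma$ and $P$
[an $\Ln$-space] the sum $q=\Gamma+P$ is the covariant derivative of the
Kronecker tensor. The problem of finding the tensor fields $q$ which arise in
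this way is considered. For an explicit open and dense set of tensor fields on
an arbitrary manifold, it is proved that $q$ arises near every point if and only
if its trace is a closed 1-form. For tensor fields not assumed to be generic, a
sharp threshold is found in terms of the dimension $n$ and the rank $r$ of the
trace free part of $q$. A closed trace guarantees local existence on a dense
open set exactly when $n\le3$ or $r\le2$. For every other pair $(n,r)$ a
polynomial tensor field with closed trace is obtained which arises on no open
set. It is also proved that on every orientable manifold of dimension at most
four the torsions of $\Gamma$ and $P$ can be prescribed globally and
independently.
\end{abstract}

\tableofcontents

\section{Introduction}

An $\Ln$-space is a manifold with an affine connection $\Gamma$ for
contravariant tensor fields, an affine connection $P$ for covariant tensor
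fields, and a contraction operator $S$ which commutes with covariant
differentiation. The main conclusion of Manoff's review \cite{Manoff} is that
every manifold carries such a structure with $P\ne-\Gamma$. The departure from
the canonical case is measured by the covariant derivative of the Kronecker
tensor $Kr=g^i_j\,\partial_i\otimes dx^j$,
\begin{equation}\label{eq:q}
q^i_{jk}:=g^i_{j;k}=\Gamma^i_{jk}+P^i_{jk}.
\end{equation}
Three cases are listed there: (a) $q=0$, (b) $q^i_{jk}=\varphi_{,k}\,g^i_j$, and
(c) $q$ a more general tensor field of type $(1,2)$. It is not determined which
tensor fields can occur in case (c).

The present paper strengthens this existence statement to existence with
\emph{prescribed} $q$. The trace $q^i_{ik}\,dx^k$ is always closed, and the
question is whether anything else is required. The results are arranged as
follows.

\begin{center}
\textbf{Generic tensor fields, every dimension} (Proposition \ref{p:main})\\
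\textit{a closed trace is necessary and sufficient near every point}\\[2pt]
$\mid$\\[2pt]
\textbf{Arbitrary tensor fields of rank $r$} (Proposition \ref{p:class})\\
\textit{a closed trace is sufficient on a dense open set if and only if
$n\le3$ or $r\le2$}\\[2pt]
$\mid$\\[2pt]
\textbf{Torsions of $\Gamma$ and $P$} (Proposition \ref{p:torsion})\\
\textit{no restriction, local or global, on orientable manifolds with $n\le4$}
\end{center}

The first two results are local. Example \ref{e:torus} shows that further
obstructions can appear globally. What is proved and what remains open is
collected in the last section.

\subsection{Pairs of connections and commutators of matrices}

Independent transports for vectors and covectors go back to Schouten
\cite{Schouten}. He does not require an invariant contraction, so that his
tensor $q$ is unrestricted. Two connections linked by an invertible tensor field
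of type $(1,1)$, as in equation (\ref{eq:comm}) below, form a regular general
connection in the sense of Otsuki \cite{Otsuki}. The same equation is studied as
the gauge equation in the geometry of statistical manifolds
\cite{Boyom,Milijevic}. In \cite{Manoff} it is read in two ways: either both
connections are given and $S$ is sought, or $S$ is given and one connection
determines the other. The applications to kinematics, frames of reference and
clocks \cite{Manoff-kin,Manoff-fr,Manoff-cl} take the structure as given. When
only $q$ is prescribed, $S$ and $\Gamma$ are both unknown and the equation is
non-linear. I know of no earlier treatment of this problem.

Its algebraic model is Shoda's theorem that a matrix with zero trace is a
commutator \cite{Shoda}. The usual proof passes to a basis in which the diagonal
vanishes \cite{Fillmore} and then divides by differences of eigenvalues.
Proposition \ref{p:frame} is a differential form of this device. Here $n$
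matrices have to be treated at once. For two matrices a simultaneous reduction
is due to Damm and Fa\ss bender \cite{Damm}, and it is used in Section
\ref{s:rank2}. Shoda's theorem fails over polynomial rings
\cite{Lissner,Suwama}, and the comparison of lowest order terms used there also
underlies Example \ref{e:point}.

\section{Kronecker tensor. Realizable tensor fields}

\subsection{Definition and properties}

Let $M$ be a connected manifold without boundary, $\dim M=n\ge2$. All objects
are of class $C^\infty$, and real unless stated otherwise. As in \cite{Manoff},
\[
\nabla_{\partial_k}\partial_j=\Gamma^i_{jk}\,\partial_i,\qquad
\nabla_{\partial_k}dx^i=P^i_{jk}\,dx^j,\qquad
S(dx^i,\partial_j)=f^i{}_j,\qquad \det(f^i{}_j)\ne0 .
\]
The triple $(S,\Gamma,P)$ is an \emph{$\Ln$-structure} if $S$ commutes with
$\nabla$, i.e. if
\begin{equation}\label{eq:comm}
f^i{}_{j,k}=\Gamma^l_{jk}\,f^i{}_l+P^i_{lk}\,f^l{}_j .
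\end{equation}
The Lie differential operator of \cite{Manoff} is defined so as to commute with
$S$, and the metric of an $(\Ln,g)$-space is not tied to the connections.
Neither of them adds a condition.

\begin{definition}
A tensor field $q$ of type $(1,2)$ is \emph{realizable} on an open set $\Omega$
if (\ref{eq:q}) holds for some $\Ln$-structure on $\Omega$. It is
\emph{realizable near $x$} if it is realizable on a neighbourhood of $x$.
\end{definition}

From now on, products, traces and values of 1-forms are taken with the canonical
contraction. We regard $f$ as an automorphism of $TM$ and $q$ as a 1-form with
values in endomorphisms: $q_Y$ has the matrix $q^i_{jk}Y^k$, and
$q_k=q_{\partial_k}$. The identity is denoted by $I$, the matrix units by
$E_{ab}$, and the trace free part of an endomorphism $A$ by $A^\circ$.

Let $D$ be the ordinary covariant derivative with the coefficients $\Gamma$, so
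that $D_kf=\partial_kf+[\Gamma_k,f]$. After the substitution $P=q-\Gamma$,
equation (\ref{eq:comm}) becomes
\begin{equation}\label{eq:main}
Df=q\,f .
\end{equation}
Thus $q$ is realizable if and only if (\ref{eq:main}) holds for some connection
$D$ and some invertible $f$. It follows from (\ref{eq:main}) that
\begin{equation}\label{eq:traces}
\tr q=d\ln|\det f|,\qquad j\,\tr(qf^j)=d\tr f^j\quad(j\ge1).
\end{equation}
Hence \emph{the trace of a realizable tensor field is exact}. Replacing $f$ by
$e^\psi f$ replaces $q$ by $q+d\psi\,I$. Therefore, if $\tr q$ is exact, $q$ is
realizable if and only if $q^\circ$ is.

\begin{definition}
The \emph{rank} of $q$ at $x$ is the dimension $r$ of the space
$\{q_Y^\circ:Y\in T_xM\}$, so that $0\le r\le n$.
\end{definition}

\textit{Special case}: the cases (a) and (b) of \cite{Manoff} are the realizable
tensor fields of rank $0$.

\subsection{Construction of the connections in a non-co-ordinate basis}

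\begin{proposition}\label{p:frame}
Let $e_1,\dots,e_n$ be a frame on $\Omega$ in which each diagonal entry of $q$
has the form $q^a{}_a=d\mu_a$ (no summation), with $\mu_a$ bounded. Then $q$ is
realizable on $\Omega$, with an $f$ whose eigenvalues are positive.
\end{proposition}

\begin{proof}
Choose constants $c_a>0$ such that the functions $\lambda_a=c_ae^{\mu_a}$ are
pairwise different at every point. Put $fe_a=\lambda_ae_a$ and
$De_b=\sum_a\omega^a{}_b\,e_a$, where
\[
\omega^a{}_a=0,\qquad
\omega^a{}_b=\frac{\lambda_b}{\lambda_b-\lambda_a}\,q^a{}_b\quad(a\ne b).
\]
The diagonal entries of $Df$ are $d\lambda_a=q^a{}_a\lambda_a$. The other
entries are $(\lambda_b-\lambda_a)\,\omega^a{}_b=q^a{}_b\lambda_b$.
\end{proof}

To realize $q$ near a point it is therefore enough to find a frame in which the
diagonal entries of $q$ are closed.

\begin{example}\label{e:open}
Let $M$ have a global frame $e_1,\dots,e_n$, and define $q^*$ in this frame by
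$q^*_{e_k}=\sum_{b\ne k}E_{kb}$. For a matrix $Z$ with zero diagonal consider
the $n(n-1)$ entries $(e^{-Z}q_{e_k}e^{Z})^a{}_a$ with $a\ne k$. For $q=q^*$
they equal $-Z^a{}_k+O(|Z|^2)$. Let $q$ be trace free, with components uniformly
close to those of $q^*$. By the implicit function theorem these entries vanish
for a smooth function $Z$ on $M$. The entries with $a=k$ then vanish too,
because $\tr q=0$, and Proposition \ref{p:frame} applies with $\mu_a=0$. So on a
parallelizable manifold there is a non-empty open set of tensor fields within
which global realizability is equivalent to exactness of the trace.
\end{example}

\section{Regular vectors. Realization of tensor fields}

\subsection{Regular vectors}

Let $V=T_xM$, and let $\langle v\rangle$ be the line spanned by a vector
$v\ne0$.

\begin{definition}
The vector $v$ is \emph{regular} for $q$ if the following two conditions hold.
\begin{itemize}
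\item[(i)] The mapping $Y\mapsto q_Yv \bmod v$ from $V$ to $V/\langle v\rangle$
is onto. Its kernel is then a line $\langle X\rangle$, and $q_Xv=\lambda v$ for
some number $\lambda$.
\item[(ii)] The eigenvalue $\lambda$ of $q_X$ is algebraically simple, i.e.
$q_X-\lambda I$ induces an invertible mapping of $V/\langle v\rangle$.
\end{itemize}
\end{definition}

Regularity is expressed by one polynomial. Let $X^1,\dots,X^n,\lambda$ be the
signed maximal minors of the $n\times(n+1)$ matrix with the columns
$q_1v,\dots,q_nv,-v$. They satisfy $q_Xv=\lambda v$, and they all vanish exactly
when (i) fails. Hence $v$ is regular if and only if
\begin{equation}\label{eq:Delta}
\Delta(q,v):=\frac{d}{dz}\det(zI-q_X)\Big|_{z=\lambda}\ne0 .
\end{equation}

\subsection{Realization by means of a regular vector field}

The frame required in Proposition \ref{p:frame} will be found among frames whose
vectors are all close to one regular vector.

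\begin{proposition}\label{p:reg}
Let $\tr q=d\varphi$ on $\Omega$, and let $v$ be a field of regular vectors on
$\Omega$. Suppose that there is a submersion $y:\Omega\to\R^{n-1}$ with
$dy(X)=0$, where $X$ is as in {\rm(i)}. Then $q$ is realizable on every open set
$\Omega'$ with compact closure in $\Omega$.
\end{proposition}

\begin{proof}
Choose a 1-form $\theta$ with $\theta(v)=1$. For $x\in\Omega$ let $N_x$ be the
set of pairs $(w,\vartheta)$, where $w\in T_xM$,
$\vartheta=(\vartheta^1,\dots,\vartheta^{n-1})$ is a linear mapping of $T_xM$
onto $\R^{n-1}$, and
\[
\theta(w)=1,\qquad \vartheta(w)=0 .
\]
The $N_x$ form a bundle with fibres of dimension $(n-1)+(n-1)^2=n(n-1)$. For
each such pair, $(\theta,\vartheta^1,\dots,\vartheta^{n-1})$ is a basis of
$T^*_xM$. Denote the dual basis by $(w,w_1,\dots,w_{n-1})$. For
$\varepsilon\in\R$ define $F_\varepsilon:N_x\to(T_x^*M)^{n-1}$ by
\begin{equation}\label{eq:F}
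F^a_\varepsilon(w,\vartheta)(Y)=\vartheta^a\bigl(q_Y(w+\varepsilon w_a)\bigr),
\qquad a=1,\dots,n-1\quad\text{(no summation)}.
\end{equation}
The target also has dimension $n(n-1)$.

The mappings $dy$ and $Y\mapsto q_Yv\bmod v$ are onto and have the same kernel.
So there is a unique $\vartheta_0$, smooth in $x$, with
$(v,\vartheta_0)\in N_x$ and $F_0(v,\vartheta_0)=dy$.

We show that the differential of $F_0$ at $(v,\vartheta_0)$ is invertible. A
tangent vector $(\dot w,\dot\vartheta)$ to $N_x$ in its kernel satisfies
\[
\theta(\dot w)=0,\qquad \dot\vartheta(v)+\vartheta_0(\dot w)=0,\qquad
\dot\vartheta(q_Yv)+\vartheta_0(q_Y\dot w)=0\quad\text{for all }Y .
\]
For $Y=X$ the last two equations give
$\vartheta_0\bigl((q_X-\lambda I)\dot w\bigr)=0$. Since
$\ker\vartheta_0=\langle v\rangle$, condition (ii) gives
$\dot w\in\langle v\rangle$, and the first equation gives $\dot w=0$. Then
$\dot\vartheta$ vanishes on $v$ and on all $q_Yv$. These vectors span $T_xM$ by
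(i), so $\dot\vartheta=0$.

Apply the implicit function theorem with the parameters $(x,\varepsilon)$. The
local solutions are unique near $(v,\vartheta_0)$, so they fit together. By
compactness there are a number $\varepsilon>0$ and a smooth section
$(w,\vartheta)$ over a neighbourhood of the closure of $\Omega'$ with
$F_\varepsilon(w,\vartheta)=dy$. Put
\[
e_a=w+\varepsilon w_a\quad(a<n),\qquad e_n=w .
\]
This is a frame, and the first $n-1$ elements of its dual are
$\vartheta^a/\varepsilon$. By (\ref{eq:F}) and $\tr q=d\varphi$, the diagonal
entries of $q$ in it are
\[
q^a{}_a=d(y^a/\varepsilon)\quad(a<n),\qquad
q^n{}_n=d\Bigl(\varphi-\sum_{a<n}y^a/\varepsilon\Bigr).
\]
The functions in brackets are bounded on $\Omega'$, and Proposition
\ref{p:frame} applies.
\end{proof}

\begin{corollary}\label{c:local}
If $q$ has a regular vector at $x$, then $q$ is realizable near $x$ if and only
if $\tr q$ is closed near $x$.
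\end{corollary}

\begin{proof}
Necessity follows from (\ref{eq:traces}). By (\ref{eq:Delta}) a smooth extension
of the vector is regular near $x$, and $X$ is a smooth vector field without
zeros there. Take co-ordinates $y^1,\dots,y^n$ with $X=\partial/\partial y^n$,
and apply Proposition \ref{p:reg} to $y=(y^1,\dots,y^{n-1})$.
\end{proof}

\textit{Special case}: $q^i_{jk}=g^i_k\,\theta_j$ with $\theta$ nowhere zero.
Here $\tr q=\theta$, and every $v$ with $\theta(v)\ne0$ is regular. This tensor
field is realizable near every point if and only if $d\theta=0$.

\subsection{Tensors without regular vectors}

A generic tensor field has regular vectors at \emph{all} points of $M$ if the
exceptional tensors have codimension greater than $n$. This is the case for
$n\ge3$.

\begin{proposition}\label{p:codim}
For $n\ge3$ the tensors of type $(1,2)$ on $\R^n$ without a regular vector form
a closed algebraic set $\Sigma$ of codimension at least $n+1$.
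\end{proposition}

\begin{proof}
The set $\Sigma$ is defined by the vanishing of all coefficients of the
polynomial $\Delta(q,\cdot)$. The same equations define the set $\Sigma_\C$ of
complex tensors on $V=\C^n$ without a complex regular vector. This set is a
cone, and $\dim_\R\Sigma\le\dim_\C\Sigma_\C$. A complex algebraic cone which
meets a linear subspace of dimension $n+1$ only at $0$ has codimension at least
$n+1$. It remains to find such a subspace.

Define an anti-symmetric bilinear mapping $\beta:V\times V\to V$ by
\[
\beta(e_1,e_j)=e_{j+1}\quad(2\le j\le n-1),\qquad \beta(e_2,e_n)=e_2,
\]
and $\beta(e_i,e_j)=0$ for all other $i<j$. Consider the tensors
\begin{equation}\label{eq:family}
q_YZ=s\,\beta(Y,Z)+\theta(Z)\,Y,\qquad s\in\C,\quad\theta\in V^* .
\end{equation}
For every $v\ne0$ we have $q_vv=\theta(v)v$. Let $L_v$ be the mapping of
$V/\langle v\rangle$ induced by $s\beta(v,\cdot)-\theta(v)I$. Modulo $v$,
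\[
q_Yv\equiv-L_vY,\qquad (q_v-\theta(v)I)Z\equiv L_vZ .
\]
So $v$ is regular, with $X=v$, whenever $L_v$ is invertible.

If $s=0$ and $\theta\ne0$, any $v$ with $\theta(v)\ne0$ has this property. If
$s\ne0$, take $v=e_1+\tau e_2$. On the basis $e_2,\dots,e_n$ of
$V/\langle v\rangle$ the mapping $\beta(v,\cdot)$ acts by
$e_2\mapsto e_3\mapsto\dots\mapsto e_n\mapsto\tau e_2$. Therefore
\[
\det L_v=\pm\Bigl[\bigl(\theta(e_1)+\tau\,\theta(e_2)\bigr)^{n-1}
-s^{n-1}\tau\Bigr].
\]
Since $n-1\ge2$, this polynomial in $\tau$ is not identically zero. Thus every
pair $(s,\theta)\ne0$ gives a tensor outside $\Sigma_\C$, and in particular a
non-zero tensor. So (\ref{eq:family}) is the required subspace.
\end{proof}

\section{Spaces of low dimension. Tensor fields of low rank}

\subsection{Spaces of dimension two and three}

\begin{lemma}\label{l:HJ}
Let $\Psi(x,z)\in T^*_xM$ depend smoothly on $x$ and on a point $z$ of a
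manifold $N$. Suppose that $z\mapsto\Psi(x_0,z)$ has rank at least $n-1$ at
$z_0$. Then near $x_0$ there is a smooth mapping $z(x)$, with $z(x_0)=z_0$, for
which the 1-form $\Psi(x,z(x))$ is exact.
\end{lemma}

\begin{proof}
Renumber the co-ordinates and replace $N$ by a suitable submanifold of dimension
$n-1$ through $z_0$. The equations $\Psi_k(x,z)=p_k$, $k<n$, can then be solved
for $z=z(x,p)$ near $(x_0,p^0)$, where $p^0_k=\Psi_k(x_0,z_0)$. Put
$H(x,p)=\Psi_n(x,z(x,p))$. The Cauchy problem
\[
\partial_n\mu=H(x,\partial_1\mu,\dots,\partial_{n-1}\mu),\qquad
\mu=\sum_{k<n}p^0_kx^k\ \text{ on }\ x^n=x^n_0,
\]
is non-characteristic and has a smooth local solution
\cite[Section 3.2]{Evans}. For
$z(x)=z(x,\partial_1\mu,\dots,\partial_{n-1}\mu)$ we obtain $\Psi=d\mu$.
\end{proof}

\begin{proposition}\label{p:low}
Let $n\le3$ and $d\tr q=0$. Then $q$ is realizable near every point $x_0$ at
which its rank is at least $n-1$.
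\end{proposition}

\begin{proof}
(1) Let $E$ be a vector bundle of rank two near $x_0$, and $p$ a 1-form with
values in its endomorphisms. Suppose that the space
$W=\{p_Y^\circ:Y\in T_{x_0}M\}$ has dimension at least $n-1$. In a
trivialization, the projectors of rank one are $\pi=\frac12(I+h)$ with
$h\in sl_2(\R)$, $\det h=-1$. The tangent plane to this hyperboloid at $h$ is
the orthogonal complement of $h$ for the form $\tr(AB)$. Hence at $x_0$ the
mapping $\pi\mapsto\tr(\pi p)$ has the rank $\dim W-\dim(W\cap\langle
h\rangle)$. For a suitable $h$ this equals $\min(\dim W,2)\ge n-1$. Lemma
\ref{l:HJ} gives a field $\pi$ with $\tr(\pi p)$ closed. If $\tr p$ is closed
too, both diagonal entries of $p$ are closed in a frame adapted to the image and
the kernel of $\pi$. For $n=2$ take $E=TM$, $p=q$, and use Proposition
\ref{p:frame}.

(2) Let $n=3$, and let $W_2$ be a two-dimensional subspace of
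$\{q^\circ_Y:Y\in T_{x_0}M\}$. A projector $\pi$ of rank one is given by its
image, a line $\ell$, and its kernel, a plane $E$. These projectors form a
manifold of dimension four. For a fixed $A\in W_2\setminus\{0\}$ consider two
conditions on $\pi$.
\begin{itemize}
\item[(a)] $[A,\pi]=0$. Then $\ell$ and $E$ are invariant under $A$. Since $A$
is not scalar, each of them lies in a set of dimension at most one.
\item[(b)] $(I-\pi)A|_E$ is a scalar $c$, i.e. $(A-cI)E\subset\ell$. Then $c$ is
one of the eigenvalues of $A$. If $A-cI$ has rank one, then $E$ is its kernel or
$\ell$ is its image. If it has rank two, then $E$ contains its kernel and
$\ell=(A-cI)E$.
\end{itemize}
Each condition defines a semi-algebraic set of dimension at most two, which
depends only on the line $\langle A\rangle$. The union over the lines in $W_2$
has dimension at most three. Choose $\pi_0$ outside this union.

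The tangent vectors at $\pi_0$ have the form $[Z,\pi_0]$, and
$\tr([Z,\pi_0]q_Y)=\tr(Z[\pi_0,q_Y])$. Since (a) fails for all $A$, the mapping
$\pi\mapsto\tr(\pi q)$ has rank at least two at $(x_0,\pi_0)$. Lemma \ref{l:HJ}
gives a field $\pi$ with $\pi(x_0)=\pi_0$ and $\tr(\pi q)$ closed. Since (b)
fails for all $A$, step (1) applies to $E=\ker\pi$ and $p=(I-\pi)q|_E$, whose
trace $\tr q-\tr(\pi q)$ is closed. The resulting frame of $E$, together with a
vector field spanning the image of $\pi$, is a frame in which all diagonal
entries of $q$ are closed.
\end{proof}

\subsection{Tensor fields of rank at most two}\label{s:rank2}

We use two known facts. First, for any two real $n\times n$ matrices with zero
trace there is a basis in which the first $n-2$ diagonal entries of both vanish
\cite[Proposition 5]{Damm}. Second, a surjective semi-algebraic mapping has a
semi-algebraic section, and the domain of this section is a finite union of
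smooth semi-algebraic submanifolds on each of which it is smooth \cite{BCR}.

\begin{proposition}\label{p:rank2}
Let $q$ have closed trace and rank at most two everywhere. Then $q$ is
realizable near every point of a dense open set.
\end{proposition}

\begin{proof}
It is enough to realize $q$ on some non-empty open subset of an arbitrary
co-ordinate ball. We may assume that $\tr q=0$.

Let $A_1,\dots,A_n$ be real matrices with zero trace which span a space of
dimension at most two. Pass to a basis in which their first $n-2$ diagonal
entries vanish. Their lower right $2\times2$ blocks span a proper subspace of
$sl_2(\R)$. Choose $h_0\ne0$ in $sl_2(\R)$ orthogonal to it, scaled so that
$\det h_0\in\{-1,0,1\}$, and put
\[
h=\diag(4,5,\dots,n+1)\oplus(2I+h_0).
\]
The centralizer of $h$ is spanned by the $E_{aa}$ with $a\le n-2$, by $0\oplus
I$ and by $0\oplus h_0$. Each $A_k$ is orthogonal to it for the form $\tr(AB)$,
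and hence so is $A_kh$. The orthogonal complement of the centralizer is the
image of $Z\mapsto[Z,h]$. So, in the original basis, there are matrices $Z_k$
and $G$ with
\[
A_kh=[Z_k,h],\qquad h=GJG^{-1},
\]
where $J$ is one of three fixed invertible matrices.

Choose $(J,G,Z_1,\dots,Z_n)$ as a semi-algebraic function of $(A_1,\dots,A_n)$.
Divide its domain into finitely many submanifolds on which it is smooth and $J$
is constant. Their inverse images under $x\mapsto(q_1(x),\dots,q_n(x))$ are
locally closed and cover the ball, so one of them contains a non-empty open set.
On this set $G$ and $Z_k$ are smooth functions of $x$. Put $f=GJG^{-1}$ and
$\Gamma_k=Z_k-(\partial_kG)G^{-1}$. Then $D_kf=[Z_k,f]=q_kf$.
\end{proof}

\section{Non-realizable tensor fields}

\subsection{A necessary condition}

In this section $M$ is an open subset of $\R^n$ or a torus, and matrices refer
to the co-ordinate basis. For a $2\times2$ matrix $A$ let $\widehat A$ be the
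$n\times n$ matrix with $A$ in the upper left corner and zeros elsewhere. Let
$\sigma_1,\sigma_2,\sigma_3$ be a basis of $sl_2(\R)$.

\begin{lemma}\label{l:nec}
Let $Df=qf$ on a non-empty open set, with $f$ invertible. Suppose that at each
point the matrices $\widehat\sigma_1,\widehat\sigma_2,\widehat\sigma_3$ occur
among the $q_Y$. Then on a smaller non-empty open set there are smooth complex
functions $\mu_a$ and smooth complex $2\times2$ matrices $K_a$,
$a=1,\dots,m\le n$, such that
\begin{equation}\label{eq:K}
\det K_a=0,\qquad\sum_aK_a=I,\qquad
d\mu_a(Y)=\tr(AK_a)\ \text{ whenever }\ q_Y=\widehat A .
\end{equation}
Each $\mu_a$ is a constant multiple of a logarithm of an eigenvalue of $f$.
\end{lemma}

\begin{proof}
Near a point where the number of distinct eigenvalues of $f$ is maximal, their
multiplicities are constant. They are smooth there, since each is a simple root
of a derivative of the characteristic polynomial. On a smaller set the ranks of
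all $(f-\lambda I)^j$, with $\lambda$ an eigenvalue, are constant. The kernels
are then smooth subbundles of the complexified tangent bundle, and the usual
choice of complements gives a smooth local Jordan frame.

Let $\Pi_a$ be the projector on the $a$-th Jordan block, $n_a$ its size,
$\lambda_a$ its eigenvalue, and $N_a=(f-\lambda_aI)\Pi_a$. If $\omega$ is the
connection matrix of $D$ in this frame, then
$q=\sum_ad\lambda_a\,\Pi_af^{-1}+\omega-f\omega f^{-1}$. Since $\Pi_a$ and $N_a$
commute with $f$,
\begin{equation}\label{eq:jordan}
\tr(q\,\Pi_a)=d\mu_a\ \text{ with }\ \mu_a=n_a\ln\lambda_a,\qquad
\tr(qN_a^j)=0\quad(j\ge1).
\end{equation}
Return to the co-ordinate basis. Let $K_{a,j}$ be the upper left $2\times2$
corner of $N_a^j\Pi_a$, and put $K_a=K_{a,0}$. The last two relations in
(\ref{eq:K}) are then clear. By (\ref{eq:jordan}),
$\tr(\sigma_sK_{a,j})=0$ for $j\ge1$, so these $K_{a,j}$ are scalar.

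It remains to prove that $\det K_a=0$. We may assume $K_a\ne0$. Let $j$ be the
largest index with $K_{a,j}\ne0$. Regard $\C^2$ as the span of the first two
co-ordinate vectors. The invariant subspaces of a Jordan block form a chain.
Hence there is $z_0\in\C^2$ such that every $\Pi_az$, $z\in\C^2$, has the form
$\sum_{i\ge0}c_iN_a^i\Pi_az_0$. Then
\[
K_{a,j}\,z=\sum_{i\ge0}c_i\,K_{a,j+i}\,z_0=c_0\,K_{a,j}\,z_0 .
\]
So $K_{a,j}$ has rank one and is not scalar. It follows that $j=0$ and
$\det K_a=0$.
\end{proof}

\subsection{Tensor fields realizable on no open set}

\begin{proposition}\label{p:no1}
Let $n\ge4$, $3\le r\le n-1$ and $u=1+(x^n)^2$. The trace free tensor field
\begin{equation}\label{eq:no1}
q=u\sum_{s=1}^3\widehat\sigma_s\,dx^s+\sum_{s=4}^rE_{1s}\,dx^s
\end{equation}
has rank $r$ on $\R^n$ and is realizable on no non-empty open set.
\end{proposition}

\begin{proof}
The rank is clear. Suppose that (\ref{eq:K}) holds on a ball. Since $q_n=0$, the
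$\mu_a$ do not depend on $x^n$. Neither do the functions
$\partial_s\mu_a=u\tr(\sigma_sK_a)$, $s=1,2,3$, which determine $uK_a^\circ$.
The condition $\det K_a=0$ reads
\[
(u\tr K_a)^2=-4\det(uK_a^\circ).
\]
So the continuous functions $u\tr K_a$ do not depend on $x^n$. Their sum is
$2u$, which is a contradiction.
\end{proof}

For rank $n$ there is no direction $Y$ with $q_Y=0$. In this case (\ref{eq:K})
leads to an overdetermined system of eikonal equations, to which the standard
method of counting jets applies.

\begin{proposition}\label{p:no2}
For $n\ge4$ there is a tensor field on $\R^n$ with polynomial components and
exact trace which has rank $n$ on a dense open set and is realizable on no
non-empty open set.
\end{proposition}

\begin{proof}
For a function $u(x^1,\dots,x^4)$ with derivatives $u_k=\partial_ku$ put
\[
\xi=\begin{pmatrix}x^1&x^2\\x^3&x^4\end{pmatrix},\qquad
u'=\begin{pmatrix}u_1&u_3\\u_2&u_4\end{pmatrix},\qquad\text{so that}\quad
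du=\tr(d\xi\,u').
\]
Let $\varphi(x^1,\dots,x^4)$ be a real polynomial with
$\det\varphi'\not\equiv0$, and let
\[
q=\widehat{d\xi\,\varphi'}+\sum_{s=5}^nE_{1s}\,dx^s .
\]
Then $\tr q=d\varphi$. On the dense open set where $\det\varphi'\ne0$, the rank
is $n$ and every real $\widehat A$ occurs among the $q_Y$.

Suppose that $q$ is realizable somewhere. Apply Lemma \ref{l:nec} and fix the
values of $x^5,\dots,x^n$. Then (\ref{eq:K}) gives $\mu_a'=\varphi'K_a$, whence
$\det\mu_a'=0$ and $\sum_a\mu_a'=\varphi'$. On a smaller ball each $\mu_a$ is
either constant or has no critical point. After absorbing the constants,
$\varphi$ is there a sum of at most $n$ complex solutions, without critical
points, of
\begin{equation}\label{eq:eik}
u_1u_4=u_2u_3 .
\end{equation}

We show that $\varphi$ can be chosen so that this happens on no ball. If, for
example, $u_1\ne0$ at a point, then $u_4=u_2u_3/u_1$. By induction on the number
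of derivatives along $x^4$, the $k$-jet of $u$ at this point is a rational
function of the $k$-jet of its restriction to $x^4=\mathrm{const}$. The other
three cases are symmetric. So the $k$-jets of such solutions lie in a
semi-algebraic set of real dimension at most $2\nu$, where $\nu=\binom{k+3}3$.
This set is the same at all points, because (\ref{eq:eik}) is invariant under
translations.

A polynomial of degree at most $k$ is determined by a point of $\R^4$ and its
$k$-jet there. Hence those which are, on some ball, sums of the above kind lie
in a semi-algebraic set of dimension at most $2n\nu+4$. For $k=8n$ the space of
all real polynomials of degree at most $k$ has the dimension
\[
\binom{k+4}4=\frac{k+4}4\,\nu=(2n+1)\nu>2n\nu+4 .
\]
Almost every $\varphi$ in this space therefore has the required properties.
\end{proof}

\subsection{Obstructions at a point and in the large}

\begin{example}\label{e:point}
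\emph{For every $n\ge2$ there is a trace free polynomial tensor field of rank at
most one which is not realizable near the origin.} Let $A_1,\dots,A_m$ be a
basis of $sl_n(\R)$, and let
\[
q=b\,dx^2,\qquad b=\sum_{s=1}^m(x^1)^s(x^2)^{m-s}A_s .
\]
Suppose that $Df=qf$ near $0$. By (\ref{eq:traces}), $\partial_1\tr(bf)=0$. The
Taylor terms of degree $m-1$ give $\tr(A_sf(0))=0$ for all $s$. So $f(0)$ is
scalar, and we may take $f(0)=I$. Then $h=f-I$ satisfies
\[
\partial_kh+[\Gamma_k,h]-q_kh=q_k .
\]
If the lowest non-zero Taylor term $h_{(j)}$ of $h$ had a degree $j$ with
$1\le j\le m$, the terms of degree $j-1$ would give $dh_{(j)}=0$, which is
impossible. The terms of degree $m$ now give $dh_{(m+1)}=q$. But $dq\ne0$.
\end{example}

\begin{example}\label{e:torus}
\emph{On the torus $\R^n/\mathbb Z^n$, $n\ge4$, there is a trace free tensor
field which is realizable near every point but not globally.} Let $Y$ be a
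constant vector with rationally independent components. Let
$\alpha_1,\alpha_2,\alpha_3$ be independent constant 1-forms vanishing on $Y$,
and put $q=\sum_s\widehat\sigma_s\,\alpha_s$. Its entries are closed, so
Proposition \ref{p:frame} applies locally. For a global solution,
(\ref{eq:traces}) shows that all $\tr f^j$ are constant along the dense orbits
of $Y$. The eigenvalues of $f$ are then constant. In (\ref{eq:K}) each $K_a$ is
scalar and singular, hence zero. This contradicts $\sum_aK_a=I$.
\end{example}

\section{Generic tensor fields. Classification by dimension and rank}

\begin{definition}
For $n\ge3$ a tensor field $q$ is \emph{generic} if it has a regular vector at
every point. For $n=2$ it is \emph{generic} if $q^\circ$ has no zero.
\end{definition}

Adding a term $\alpha\,I$, with $\alpha$ a 1-form, does not affect conditions
(i) and (ii). So genericity depends only on $q^\circ$.

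\begin{proposition}\label{p:main}
On every manifold the generic tensor fields form an open and dense set in the
Whitney $C^\infty$ topology, both among all tensor fields of type $(1,2)$ and
among those with closed trace. A generic tensor field $q$ is realizable near
every point if and only if
\[
\partial_l\,q^i_{ik}=\partial_k\,q^i_{il}.
\]
\end{proposition}

\begin{proof}
In each fibre the excluded values form a closed algebraic set which is invariant
under changes of basis. Its codimension is greater than $n$: for $n\ge3$ by
Proposition \ref{p:codim}, and for $n=2$ because it equals $6$. The sections
which avoid it form an open set, and this set is dense by the transversality
theorem \cite{Hirsch}. Since genericity depends only on $q^\circ$, the trace can
be kept fixed in the approximation. The last assertion follows from
(\ref{eq:traces}), Corollary \ref{c:local} and Proposition \ref{p:low}.
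\end{proof}

\begin{corollary}\label{c:global}
Let $q$ be generic with closed trace. Fix a Riemannian volume on $M$ and a
number $\delta>0$. There is an $\Ln$-structure on the whole of $M$ with
$\nabla Kr=q$ outside a set of volume less than $\delta$.
\end{corollary}

\begin{proof}
The local solutions above come from Proposition \ref{p:frame}, so their $f$ have
positive eigenvalues. Triangulate $M$ so finely that the $j$-th $n$-simplex,
$j=1,2,\dots$, lies in the domain of such a solution $(D^{(j)},f_{(j)})$. Take a
function $0\le\rho_j\le1$ with compact support in the interior of this simplex
and equal to $1$ outside a closed subset of it of volume less than
$2^{-j}\delta$. With a fixed connection $D^{(0)}$ on $M$, put
\[
f=(1-\rho_j)I+\rho_jf_{(j)},\qquad D=(1-\rho_j)D^{(0)}+\rho_jD^{(j)}
\]
on the $j$-th simplex. These are smooth on $M$, and $f$ is invertible. Define
$P$ by (\ref{eq:comm}).
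\end{proof}

\begin{proposition}\label{p:class}
Let $n\ge2$ and $0\le r\le n$. The following statements are equivalent.
\begin{itemize}
\item[\rm(1)] On every $n$-dimensional manifold, every tensor field of constant
rank $r$ with closed trace is realizable near every point of a dense open set.
\item[\rm(2)] $n\le3$ or $r\le2$.
\end{itemize}
For $n\le3$ statement {\rm(1)} holds without any assumption on the rank. If
{\rm(2)} fails, there is a counterexample which is realizable near no point.
\end{proposition}

\begin{proof}
For $r\le2$ use Proposition \ref{p:rank2}. For $n\le3$ use Proposition
\ref{p:low} on the open set where the rank is at least $n-1$, and Proposition
\ref{p:rank2} on the interior of its complement. The union of these two sets is
dense. For $n\ge4$ and $r\ge3$ use Propositions \ref{p:no1} and \ref{p:no2}.
\end{proof}

\begin{center}
\begin{tabular}{ll}
\underline{Tensor field with closed trace}&\underline{Local realizability}\\[3pt]
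generic, $n$ arbitrary & near every point\\
$n\le3$, rank at least $n-1$ & near every point\\
$n\le3$, or rank at most $2$ & on a dense open set, not always at every point\\
$n\ge4$, any rank $r\ge3$ & may fail near every point
\end{tabular}

\medskip
\textbf{Table 1. Sufficiency of the trace condition}
\end{center}

\section{Torsion tensors of the two affine connections}

\subsection{Cyclic contraction operators}

The torsions of $\Gamma$ and $P$ are defined in \cite{Manoff} by
\[
T_{kl}{}^i=\Gamma^i_{lk}-\Gamma^i_{kl},\qquad
U_{kl}{}^i=P^i_{kl}-P^i_{lk},
\]
so that $T_{kl}{}^i-U_{kl}{}^i=q^i_{lk}-q^i_{kl}$. In the canonical case $T=U$.
The introduction of \cite{Manoff} points to the possibility $T\ne0$, $U=0$. We
now prescribe $T$ and $U$ instead of $q$.

\begin{definition}
An endomorphism $h$ of an $n$-dimensional space is \emph{cyclic} if
$w,hw,\dots,h^{n-1}w$ is a basis for some vector $w$. A field of endomorphisms
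is cyclic if it is cyclic at every point.
\end{definition}

\begin{lemma}\label{l:cyclic}
Let $f$ be a cyclic field of automorphisms of $TM$. For any vector-valued
2-forms $T$ and $U$ there is an $\Ln$-structure on $M$ with this $f$ and with
the torsions $T$ and $U$.
\end{lemma}

\begin{proof}
Put $h=f^{-1}$, which is also cyclic. By (\ref{eq:main}), $-P$ are the
coefficients of the ordinary connection $D'_YZ=fD_Y(hZ)$, and the torsion of $P$
is the torsion of $D'$. Start from any $D$ with the torsion $T$. Adding a
symmetric tensor $A(Y,Z)$ to $D_YZ$ preserves $T$ and changes the torsion of
$D'$ by
\[
f\bigl(A(Y,hZ)-A(hY,Z)\bigr).
\]
Consider the mapping $a\mapsto a(\cdot,h\,\cdot)-a(h\,\cdot,\cdot)$ from
symmetric to anti-symmetric bilinear forms. A form in its kernel satisfies
$a(h^jw,Z)=a(w,h^jZ)$, so it is determined by $a(w,\cdot)$ (compare
\cite{Taussky}). The kernel thus has dimension at most $n$, and the image has
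dimension at least $\frac12n(n+1)-n=\frac12n(n-1)$. So the mapping is onto. A
surjective morphism of vector bundles has a smooth right inverse. Hence $A$ can
be chosen so that $D'$ has the torsion $U$.
\end{proof}

\subsection{Global existence with prescribed torsions}

\begin{proposition}\label{p:torsion}
Let $M$ be parallelizable, or orientable with $n\le4$. Then any two
vector-valued 2-forms $T$ and $U$ are the torsions of an $\Ln$-structure on the
whole of $M$.
\end{proposition}

\begin{proof}
It is enough to find a continuous cyclic field of endomorphisms. Indeed, the
cyclic matrices form an open set $\mathcal C$, so the field can be made smooth.
Adding $\psi I$, with a sufficiently large function $\psi$, makes it invertible,
and Lemma \ref{l:cyclic} applies.

On a parallelizable manifold take $\diag(1,\dots,n)$ in a global frame. This
includes the orientable manifolds with $n=3$. For $n=2$ take the rotation by a
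right angle in a Riemannian metric.

Let $n=4$. The set $\mathcal C$ is path connected. For, a cyclic matrix is
conjugate to a companion matrix, and by varying the characteristic polynomial it
can be joined to the conjugacy class of $\diag(1,2,3,4)$. This class is
connected, since the centralizer contains a matrix with negative determinant.

For an orthogonal complex structure $J$ on $\R^4$ let $\mathcal C_J$ be the set
of matrices $J+k$, where $k$ is complex linear, has complex trace zero, and has
operator norm $0<\|k\|<1$. This set is homotopy equivalent to $S^5$. As a
complex $2\times2$ matrix, $J+k$ is not scalar and has its eigenvalues in the
upper half-plane. Its complexification is thus a direct sum of two cyclic
matrices with disjoint spectra. Hence $\mathcal C_J\subset\mathcal C$.

Choose a metric and a triangulation of $M$. The obstruction to an orthogonal
almost complex structure $J$ over the 3-skeleton is the integral
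Stiefel--Whitney class $W_3$. It vanishes on every orientable 4-manifold,
compact or not \cite{HH,TV}. The complex linear endomorphisms with zero trace
form a real bundle of rank $6$, which has a section $k$ with $0<\|k\|<1$ over
the 3-skeleton. We extend the cyclic field $J+k$ over each 4-simplex.

Use an oriented orthonormal trivialization over the simplex. Complex vector
bundles over its boundary $S^3$ are trivial. So on the boundary
$J+k=GhG^{-1}$, with $G:S^3\to SO(4)$ and $h:S^3\to\mathcal C_{J_0}$ for a
constant $J_0$. Since $\pi_3(S^5)=0$, the mapping $h$ is homotopic to a constant
$h_0$. It remains to show that $G\mapsto Gh_0G^{-1}$ induces the zero
homomorphism $\pi_3(SO(4))\to\pi_3(\mathcal C)$. The group $\pi_3(SO(4))$ is
generated by the subgroups of left and of right multiplications by unit
quaternions. Each of them commutes with some orthogonal complex structure $J'$,
and so preserves $\mathcal C_{J'}$. Moving $h_0$ into $\mathcal C_{J'}$ along a
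path in $\mathcal C$ deforms the corresponding mapping $S^3\to\mathcal C$ into
$\mathcal C_{J'}$, where it is null-homotopic.
\end{proof}

\textit{Special case}: $n=4$, $U=0$. Every orientable space-time carries a
symmetric covariant connection together with a contravariant connection of
arbitrarily prescribed torsion.

\section{Conclusions}

The existence statement of \cite{Manoff} and its case (c) can now be replaced by
the following statements.

\begin{enumerate}
\item The trace of $\nabla Kr$ is exact. For generic tensor fields, in every
dimension, there is no other local restriction. On every manifold a generic
tensor field with closed trace agrees with $\nabla Kr$ of a global
$\Ln$-structure outside a set of arbitrarily small volume.

\item Without genericity, the trace condition is sufficient on a dense open set
precisely when $n\le3$ or $r\le2$. The dimension of space-time is the first in
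which a tensor field with closed trace can fail to be realizable near every one
of its points. An explicit example is (\ref{eq:no1}).

\item On every orientable manifold with $n\le4$ the two torsions are subject to
no restriction.
\end{enumerate}

Two questions are not settled here. It remains open whether every generic tensor
field with exact trace is realizable on the whole manifold; Example
\ref{e:open}, Proposition \ref{p:reg} and Corollary \ref{c:global} are partial
answers. Also, for $n\ge4$ no complete criterion is given for an individual
tensor field of rank at least three without regular vectors.

\end{document}
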